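\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\Kbar}{\overline K}
\newcommand{\Lbar}{\overline L}
\newcommand{\hh}{\widehat h}
\newcommand{\ff}{\mathbf f}
\newcommand{\an}{{\operatorname{an}}}
\newcommand{\const}{{\operatorname{const}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
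\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Integral division points in equal characteristic zero]{Integral division points and the Tate-Voloch conjecture in equal characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectures of Ih and of Grant and Ih for abelian varieties over the function field of a curve in characteristic $0$. Given an effective divisor and the division hull of a finitely generated group of points, we determine exactly when the integral points in that hull can be Zariski dense. No assumption is made on the trace or on the reduction of the abelian variety. The local ingredient is that, in residue characteristic $0$, the points of a finite rank group cannot approach a subvariety without lying on it. For torsion points, this proves the Tate-Voloch conjecture for all semiabelian varieties over all non-archimedean fields of residue characteristic $0$.
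\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
The letter $k$ always denotes an algebraically closed field of characteristic $0$. Let $C$ be a smooth projective irreducible curve over $k$, let $K$ be its function field, and let $\Kbar$ be an algebraic closure of $K$. We identify the places of $K/k$ with the closed points of $C$.

Let $A$ be an abelian variety over $K$ of dimension $g\geq 1$, and write $t_Q$ for translation by a point $Q$. Let $\Tr\colon A_0\times_k\Kbar\to A_{\Kbar}$ be the $\Kbar/k$-trace of $A$ and set $A_\const:=\Tr(A_0(k))$. We call $A$ \defi{isotrivial} if $\Tr$ is surjective.

The \defi{rank} of an abelian group $\Gamma$ is the dimension of $\Gamma\otimes\QQ$. The \defi{division hull} of a subgroup $\Gamma_0$ of an abelian group consists of the elements having a positive multiple in $\Gamma_0$.

\subsection{Integral division points}\label{SS:integral}
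Fix a non-zero effective divisor $D$ on $A$. Choose an irreducible projective variety $\calA$ over $k$ with a morphism $\calA\to C$ whose generic fiber is $A$, together with an effective Cartier divisor $\calD$ on $\calA$ whose generic fiber is $D$.

Take a point $P\in A(\Kbar)$ outside $D$. It is defined over a finite extension $K'=k(C')$ of $K$, so it extends to a morphism $C'\to\calA$. Write $P^*\calD=\sum_w i_w(P)\cdot w$. For a finite set $S$ of places of $K$, define
\[
N_S(P):=\frac{1}{[K':K]}\sum_{w\text{ not over }S} i_w(P).
\]
This does not depend on $K'$, and $h_\calD(P):=N_\emptyset(P)$ is a Weil height for $D$. The point $P$ is \defi{$S$-integral} if $N_S(P)=0$.

By a \defi{division group}, we mean the division hull $\Gamma\subseteq A(\Kbar)$ of $\Gamma_0+A_\const$ for a finitely generated group $\Gamma_0\subseteq A(\Kbar)$. Every subgroup of finite rank lies in a division group. By the Lang-N\'eron theorem, so does $A(K)$.

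An irreducible subvariety of $A_{\Kbar}$ is \defi{special} if it has the form $\tau+A'+\Tr(X_0\times_k\Kbar)$ with $\tau$ a torsion point, $A'$ an abelian subvariety, and $X_0$ a closed subvariety of $A_0$. An effective divisor is \defi{special} if all of its irreducible components over $\Kbar$ are special. Our main theorem says that translates of special divisors are the only source of dense sets of integral division points.

\begin{theorem}\label{T:main}
For a division group $\Gamma\subseteq A(\Kbar)$, the following are equivalent:
\begin{enumerate}
\item[(a)] For some finite set $S$, the $S$-integral points of $\Gamma$ are Zariski dense in $A_{\Kbar}$.
\item[(b)] The divisor $t_Q^*D$ is special for some $Q\in\Gamma$.
\end{enumerate}
\end{theorem}

Translation by a torsion point or by an element of $A_\const$ preserves special divisors. Taking $\Gamma_0=0$ thus gives the following.

\begin{corollary}\label{C:Ih}
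Suppose that some irreducible component of $D_{\Kbar}$ is not special. Then for every finite set $S$, the $S$-integral torsion points of $A(\Kbar)$ are not Zariski dense.
\end{corollary}

We shall deduce Theorem~\ref{T:main} from a lower bound for $N_S$ whose constant is independent of $S$.

\begin{theorem}\label{T:quantitative}
Let $\Gamma\subseteq A(\Kbar)$ be a division group, and assume that $t_Q^*D$ is not special for any $Q\in\Gamma$. There is a constant $c>0$ with the following property. For every finite set $S$, there is a proper closed subset $Z\supseteq D$ of $A_{\Kbar}$ such that
\[
N_S(P)\geq c\cdot\max\{1,h_\calD(P)\}
\]
for all $P\in\Gamma$ outside $Z$.
\end{theorem}

\subsection{Number fields and earlier work}
Over a number field, the special subvarieties are the torsion translates of abelian subvarieties, and the statement of Corollary~\ref{C:Ih} is a conjecture of S.~Ih \cite[\S3]{BIR}. Baker, Ih and Rumely proved it for elliptic curves. Grant and Ih \cite{GI} extended the conjecture to division hulls of finitely generated subgroups of semiabelian varieties, and proved their conjecture in dimension $1$. The implication (a)$\Rightarrow$(b) of Theorem~\ref{T:main} is the function field version of their conjecture for abelian varieties. We have nothing to add over number fields, and our global results do not cover semiabelian varieties with a toric part.

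Over function fields, Petsche \cite{Pe} treated torsion points of elliptic curves. In higher dimension, de Jong, Looper and Shokrieh \cite{dJLS} recently proved the analogue of Corollary~\ref{C:Ih} when the constant field is finite and the torsion has order prime to the characteristic; see also \cite{dJLaS}. Their strategy combines a local bound of Tate-Voloch type with equidistribution and the geometric Bogomolov conjecture, and we follow its outline. Two of the steps must be replaced. Their local bound requires a finite residue field. Also, the equidistribution theorem applies to points of small height, which the points of $\Gamma$ need not be.

In characteristic $0$, finiteness of integral points in $A(K)$ was proved for $A$ with trivial trace by Buium and Voloch \cite{BV}. Height inequalities of $abc$ type are given in \cite{Bu94} and, recently, in \cite{Gao}. An inequality with a bounded error term gives no information on points of bounded height. In a division group such points are Zariski dense, and they are the main difficulty in Theorem~\ref{T:quantitative}.

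\subsection{The Tate-Voloch conjecture}
Let $F$ be a field with a non-archimedean absolute value and let $G$ be a semiabelian variety over $F$. Fix a locally closed embedding $G\subseteq\PP^n$. For a subvariety $X$ of $\PP^n$, choose homogeneous generators $f_1,\ldots,f_s$ of the ideal of its closure and define
\[
\dist(P,X):=\max_i\frac{|f_i(x_0,\ldots,x_n)|}{\max_j|x_j|^{\deg f_i}}\qquad\text{for }P=[x_0:\cdots:x_n].
\]
A subset of $G(F)$ is \defi{bounded} if its distance to the boundary $\overline G\setminus G$ has a positive lower bound. When $G$ is an abelian variety, every subset is bounded.

\begin{theorem}\label{T:local}
Assume that the residue field of $F$ has characteristic $0$. Let $X$ be a closed subvariety of $G$, let $\Gamma$ be a subgroup of $G(F)$ of finite rank, and let $\Omega$ be a bounded subset of $G(F)$. There is a constant $c>0$ such that every $P\in\Gamma\cap\Omega$ either lies on $X$ or satisfies $\dist(P,X)\geq c$.
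\end{theorem}

\begin{corollary}\label{C:TV}
With $F$, $G$ and $X$ as in Theorem~\ref{T:local}, there is a constant $c>0$ such that every torsion point $P\in G(F)$ either lies on $X$ or satisfies $\dist(P,X)\geq c$.
\end{corollary}

Tate and Voloch \cite{TV} conjectured the conclusion of Corollary~\ref{C:TV} over $\mathbb C_p$ and proved it for tori. Scanlon \cite{Sc} proved it when $G$ is defined over $\overline\QQ_p$; see also \cite{Co}. A version for prime-to-$p$ torsion in characteristic $p$ is in \cite{dJLS}. Voloch's survey \cite[Conjecture~4.1]{Vo} states the conjecture over every complete non-archimedean field, and suggests that the equal characteristic $0$ case is within reach. Corollary~\ref{C:TV} is that case. Note that $F$ may be algebraically closed and that $G$ need not descend to a discretely valued subfield.

\begin{remark}
Both hypotheses of Theorem~\ref{T:local} are needed. In residue characteristic $p$, the powers $u^{p^n}$ of an element with $0<|u-1|<1$ tend to $1$. If $0<|t|<1$, then the unbounded sequence $(t^n,t^{n+1})$ in $\GG_m^2\subseteq\PP^2$ approaches the diagonal.
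\end{remark}

\subsection{Application: simple abelian varieties}
For a simple abelian variety, non-density becomes finiteness and the condition on $D$ disappears.

\begin{corollary}
Suppose that $A_{\Kbar}$ is simple and not isotrivial, and that $g\geq2$. For every non-zero effective divisor $D$ and every finite set $S$, a subgroup of $A(\Kbar)$ of finite rank contains only finitely many $S$-integral points.
\end{corollary}
\begin{proof}
The only proper special subvarieties are points, so no translate of $D$ is special. By Theorem~\ref{T:main}, the Zariski closure of the set in question is a proper subset of $A_{\Kbar}$. By the Mordell-Lang theorem \cite{Bu92,Hr}, it is a finite union of translates of abelian subvarieties. It is therefore finite.
\end{proof}

\subsection{Overview}
In \S\ref{S:uniformization}, we pass to a field of Hahn series and recall the uniformization of a semiabelian variety.

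In \S\ref{S:families}, we place a finite rank group of integral points inside finitely many algebraic families over the residue field. The underlying fact is that the closure of such a group in the jet spaces has bounded dimension. This is an idea of Buium \cite{Bu92}, which goes back to work of Manin.

In \S\ref{S:local}, we prove Theorem~\ref{T:local}. The new point is to control cancellation in a theta series while the valuation of its argument varies over a continuum.

In \S\ref{S:heights}, we give an asymptotic formula for Weil heights on a division group. We use the variational method of Szpiro, Ullmo and Zhang \cite{SUZ}, in the form based on Siu's inequality that is due to Yuan \cite{Yu} and, over function fields, to Faber \cite{Fa} and Gubler \cite{Gu08}. Perturbation by a non-trivial line bundle appears in \cite{CT}. What we add is uniformity under translation.

Theorems~\ref{T:quantitative} and \ref{T:main} are proved in \S\ref{S:quantitative} and \S\ref{S:main}.

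\section{Uniformization}\label{S:uniformization}

Let $\KK=k(\!(t^\RR)\!)$ be the field of \defi{Hahn series}, i.e., formal sums $\sum_{\beta\in\RR}a_\beta t^\beta$ with $a_\beta\in k$ and well-ordered support. Let $\ord$ be its valuation and set $|a|=e^{-\ord a}$. The field $\KK$ is complete and algebraically closed, and its valuation ring is $\OO=k\oplus\mathfrak m$. By a theorem of Kaplansky \cite{Ka}, every non-archimedean field of residue characteristic $0$ embeds isometrically into $\KK$ for a suitable $k$. Analytic spaces over $\KK$ are taken in the sense of Berkovich \cite{Be}.

\begin{proposition}\label{P:uniformization}
Let $G$ be a semiabelian variety over $\KK$. There is an extension $\calE$ of an abelian scheme $\calB/\OO$ by a split torus $\GG_m^r$, with generic fiber $q\colon E\to B$, and a surjective homomorphism $p\colon E^\an\to G^\an$ such that:
\begin{enumerate}
\item[(i)] $p$ is a local isomorphism whose kernel $\Lambda$ is a finitely generated subgroup of $E(\KK)$;
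\item[(ii)] for each line bundle $N$ on $G$, there is a line bundle $\calH$ on $\calB$ whose generic fiber $H$ satisfies $p^*N\cong q^*H$.
\end{enumerate}
The construction commutes with products, and $p$ is the identity when $G$ is an abelian variety with good reduction.
\end{proposition}
\begin{proof}
For abelian varieties this is Raynaud's uniformization; see \cite[\S\S1 and 6]{BL} and \cite[\S6.5]{Be}. The description of the dual in \cite[\S6]{BL} shows that one can take $H\in\Pic^0(B)$ when $N$ is algebraically equivalent to $0$.

In general, $G$ is an extension of an abelian variety $G'$ by a torus $\GG_m^s$, and is given by $s$ elements of $\Pic^0(G')$. Let $E'^\an\to G'^\an$ be the uniformization of $G'$. Over $E'^\an$, our $s$ line bundles come from elements of $\Pic^0(B)$. These define an extension $E$ of $E'$ by $\GG_m^s$. It extends over $\OO$ because the dual of $\calB$ is proper.

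We obtain an isomorphism $E^\an\cong E'^\an\times_{G'^\an}G^\an$ of torsors over $E'^\an$, which we scale to respect the identity elements. Its failure to be a homomorphism is measured by $s$ invertible analytic functions on $(E'\times E')^\an$ that equal $1$ on both axes. An invertible analytic function on a semiabelian variety is a multiple of a monomial on each fiber over the abelian quotient. It is thus algebraic by GAGA, and hence is a constant times a character. Our $s$ functions therefore equal $1$. The projection $p\colon E^\an\to G^\an$ now satisfies (i). It satisfies (ii) since $\Pic(G')\to\Pic(G)$ is surjective.
\end{proof}

We write $E$ multiplicatively. For $\gamma\in\RR^r$, set $t^\gamma:=(t^{\gamma_1},\ldots,t^{\gamma_r})\in\GG_m^r(\KK)$. Since $\calE(\OO)$ maps onto $\calB(\OO)=B(\KK)$, we have an isomorphism of groups
\begin{equation}\label{E:splitting}
\calE(\OO)\times\RR^r\xrightarrow{\sim}E(\KK),\quad(x,\gamma)\mapsto x\,t^\gamma.
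\end{equation}
The projection to $\RR^r$ extends to a continuous proper map $\trop\colon E^\an\to\RR^r$. For $\rho>0$, the set $W_\rho:=\trop^{-1}([-\rho,\rho]^r)$ is thus compact. As $p$ is open and surjective, each compact subset of $G^\an$ lies in some $p(W_\rho)$.

Let $\calH$ be a line bundle on $\calB$. It gives an $\OO$-lattice, and hence a valuation $\ord$, on each fiber of $H$ over $B(\KK)$. Take a global analytic section $\theta$ of $q^*H$. Laurent expansion along the fibers of $q$ gives $\theta=\sum_{m\in\ZZ^r}\theta_m$, where $\theta_m$ has weight $m$ under $\GG_m^r$. Each $\theta_m$ is algebraic by GAGA on $B$. For $x\in\calE(\OO)$, we have
\begin{equation}\label{E:Fourier}
\theta(x\,t^\gamma)=\sum_{m\in\ZZ^r}\theta_m(x)\,t^{\ang{m,\gamma}}.
\end{equation}
Set $|m|=\sum_i|m_i|$. Convergence on $W_\rho$ says that for every $\rho>0$,
\begin{equation}\label{E:convergence}
\inf_{x\in\calE(\OO)}\ord\theta_m(x)-\rho|m|\to+\infty\quad\text{as }|m|\to\infty.
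\end{equation}

\section{Construction of algebraic families}\label{S:families}

Let $V$ be a reduced affine scheme of finite type over $k$. Let $\KK_V$ be the ring of Hahn series with coefficients in $k[V]$, and let $\OO_V$ be the subring of series with $\ord\geq0$. Both rings are complete with respect to $\ord$. Evaluating the coefficients at $y\in V(k)$ gives a continuous homomorphism $\KK_V\to\KK$, $f\mapsto f(y)$. Since $V$ is reduced, we have $\ord f=\min_{y}\ord f(y)$.

For an affine $\OO$-scheme $\calU$, a homomorphism of $\OO$-algebras $\OO(\calU)\to\OO_V$ thus defines a map $V(k)\to\calU(\OO)$. We call such a map an \defi{algebraic family} in $\calU$.

\begin{proposition}\label{P:families}
Let $\calE_1$ be an extension of an abelian scheme over $\OO$ by a split torus, and let $\Delta\subseteq\calE_1(\OO)$ be a subgroup of finite rank. Let $A_0$ be an abelian variety over $k$, and fix a finite affine open cover $\{\calU_i\}$ of $\calE:=A_0\times_k\calE_1$. Then $A_0(k)\times\Delta$ is covered by the images of finitely many algebraic families, each in one of the $\calU_i$.
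\end{proposition}

We need a bound for the dimension of the closure of a group of finite rank.

\begin{lemma}\label{L:dimension}
Let $J\to J'$ be a homomorphism of commutative algebraic groups over $k$ with unipotent kernel and with $J'$ semiabelian. If $J(k)$ has a Zariski dense subgroup $\Delta$ of rank at most $s$, then $\dim J\leq 2\dim J'+s$.
\end{lemma}
\begin{proof}
We may assume that $J$ is connected and that $J\to J'$ is surjective. Its kernel $U$ is a vector group since $k$ has characteristic $0$. Consider the exact sequence of $k$-vector spaces
\[
\Hom(J,\GG_a)\to\Hom(U,\GG_a)\to\Ext^1(J',\GG_a).
\]
The first term injects into $\Hom(\Delta,k)$, so it has dimension at most $s$. The second has dimension $\dim U$. The dimension of the third is that of the abelian quotient of $J'$. Therefore, $\dim U\leq s+\dim J'$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:families}}
Choose $x_1,\ldots,x_s\in\Delta$ that span $\Delta\otimes\QQ$. The group scheme $\calE_1$, its structure as an extension, the points $x_j$ and the cover $\{\calU_i\}$ all descend to a subalgebra $k[a_1,\ldots,a_l]$ of $\OO$ with $a_1,\ldots,a_l\in\mathfrak m$. Let $R$ be its completion at the maximal ideal $(a_1,\ldots,a_l)$. This is a complete noetherian local ring with residue field $k$; denote its maximal ideal by $\mathfrak n$. Since $\ord a_j>0$, the inclusion into $\OO$ extends to a continuous homomorphism $R\to\OO$. We keep the same names for our objects over $R$.

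Let $\Delta_R$ be the division hull in $\calE_1(R)$ of the group generated by the $x_j$; it has rank at most $s$. For $x\in\calE_1(R)$ and $e\geq1$, the scheme $[e]^{-1}(x)$ is finite \'etale over $R$, so it is a disjoint union of copies of $\Spec R$. All of its $\OO$-points thus come from $R$-points. This shows that $\Delta$ is contained in the image of $\Delta_R$.

Set $R_n:=R/\mathfrak n^{n+1}$, and let $G_n$ be the Weil restriction of $\calE_1\times_RR_n$ from $R_n$ to $k$. It is a commutative algebraic group with $G_n(k)=\calE_1(R_n)$. The group $G_0$ is semiabelian, and the kernel of $G_{n+1}\to G_n$ is a vector group. Let $J_n\subseteq G_n$ be the Zariski closure of the image of $\Delta_R$. The homomorphisms $J_{n+1}\to J_n$ are surjective with unipotent kernel, and $\dim J_n$ is bounded by Lemma~\ref{L:dimension}. A finite unipotent group over $k$ is trivial, so $J_{n+1}\to J_n$ is an isomorphism for all large $n$. The inverse limit $J$ of the $J_n$ is therefore an algebraic group.

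Set $Y:=A_0\times J$. The maps $J\to G_n$ correspond to compatible $R$-morphisms
\[
\iota_n\colon Y\times_k\Spec R_n\to\calE.
\]
Each $y\in Y(k)$ determines a point $\iota(y)\in\calE(R)$, and by construction every element of $A_0(k)\times\Delta_R$ arises in this way.

Cover $Y$ by finitely many affine open sets $V$, each sent by $\iota_0$ into some $\calU_i$. The scheme $V\times_k\Spec R_n$ has the same underlying space as $V$, so $\iota_n$ also sends it into $\calU_i$. We obtain homomorphisms of $R$-algebras
\[
\OO(\calU_i)\to\varprojlim_n\,(k[V]\otimes_kR_n)\to\OO_V.
\]
The second one exists because $\OO_V$ is complete and the image of $\mathfrak n^n$ has order at least $n\min_j\ord a_j$. After extending scalars from $R$ to $\OO$, this is an algebraic family in $\calU_i$. It sends $y\in V(k)$ to the image of $\iota(y)$ in $\calE(\OO)$, which proves the proposition.

\section{Proof of Theorem~\ref{T:local}}\label{S:local}

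\subsection{Cancellation in Laurent series}
Let $V$ be as in \S\ref{S:families}.

\begin{lemma}\label{L:noetherian}
\begin{enumerate}
\item[(i)] For $f\in\KK_V$, the function $y\mapsto\ord f(y)$ takes only finitely many values on $V(k)$.
\item[(ii)] Every subset of $\KK_V$ has a finite subset with the same common zeros in $V(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\beta\in\RR\cup\{+\infty\}$, the set $V_\beta:=\{y:\ord f(y)\geq\beta\}$ is Zariski closed. Taking $\beta=+\infty$, part (ii) follows because $V$ is noetherian. The finite values in (i) lie in the support of $f$, which is well-ordered. If there were infinitely many, they would contain a sequence $\beta_1<\beta_2<\cdots$. The closed sets $V_{\beta_j}$ would then be strictly decreasing, which is impossible.
\end{proof}

\begin{lemma}\label{L:cancellation}
Let $(f_m)_{m\in\ZZ^r}$ be elements of $\KK_V$ such that $\ord f_m-\rho|m|\to+\infty$ for every $\rho>0$. Define
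\[
f(y,\gamma):=\sum_{m\in\ZZ^r}f_m(y)\,t^{\ang{m,\gamma}}.
\]
For each $\rho>0$, the finite values of $\ord f(y,\gamma)$ on $V(k)\times[-\rho,\rho]^r$ are bounded from above.
\end{lemma}
\begin{proof}
Suppose that there is a sequence $(y_n,\gamma_n)$ in $V(k)\times[-\rho,\rho]^r$ with $f(y_n,\gamma_n)\neq0$ and $\ord f(y_n,\gamma_n)\to+\infty$. We may assume that $\gamma_n$ converges to some $\gamma$. After replacing $f_m$ by $f_mt^{\ang{m,\gamma}}$ and $\gamma_n$ by $\gamma_n-\gamma$, we may assume that $\gamma_n\to0$. Fix a non-principal ultrafilter on the indices $n$; the words ``almost all'' will refer to it.

Let $M$ be the group of $m\in\ZZ^r$ for which $\ang{m,\gamma_n}=0$ for almost all $n$. Since $M$ is finitely generated, $\gamma_n$ is orthogonal to all of $M$ for almost all $n$. For each coset $\kappa\in\ZZ^r/M$, choose $m_\kappa\in\kappa$ and define $g_\kappa:=\sum_{m\in\kappa}f_m\in\KK_V$. For almost all $n$, we have
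\begin{equation}\label{E:cosets}
f(y_n,\gamma_n)=\sum_\kappa g_\kappa(y_n)\,t^{\ang{m_\kappa,\gamma_n}}.
\end{equation}
By Lemma~\ref{L:noetherian}(i), for each $\kappa$ there is a $\beta_\kappa\in\RR\cup\{+\infty\}$ such that $\ord g_\kappa(y_n)=\beta_\kappa$ for almost all $n$.

Suppose that every $\beta_\kappa$ is infinite. By Lemma~\ref{L:noetherian}(ii), almost every $y_n$ is then a common zero of all the $g_\kappa$. So (\ref{E:cosets}) vanishes, contrary to our assumption. We can thus fix a coset $\kappa_0$ for which $\beta:=\beta_{\kappa_0}$ is finite.

Only finitely many $m$ satisfy $\ord f_m-|m|<\beta+2$. Let $I$ be the finite set consisting of their cosets and of $\kappa_0$. When $\gamma_n\in[-1,1]^r$, the terms of (\ref{E:cosets}) with $\kappa\notin I$ have order at least $\beta+2$. For almost all $n$, the non-zero terms with $\kappa\in I$ have orders $\beta_\kappa+\ang{m_\kappa,\gamma_n}$, and these are pairwise distinct. Indeed, if $\beta_\kappa\neq\beta_{\kappa'}$, this holds since $\gamma_n\to0$. If $\beta_\kappa=\beta_{\kappa'}$ and $\kappa\neq\kappa'$, it holds since $m_\kappa-m_{\kappa'}\notin M$. The smallest of these orders is at most $\beta+\ang{m_{\kappa_0},\gamma_n}$. Therefore, $\ord f(y_n,\gamma_n)\leq\beta+1$ for almost all $n$, which is a contradiction.
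\end{proof}

\subsection{End of the proof}
The next proposition allows a constant factor, which will be needed in \S\ref{S:quantitative}.

\begin{proposition}\label{P:local}
Let $A_0$ be an abelian variety over $k$, let $G_1$ be a semiabelian variety over $\KK$, and let $\Gamma_1\subseteq G_1(\KK)$ be a subgroup of finite rank. Let $N$ be a line bundle on $G:=A_0\times_kG_1$ with a continuous metric on $G^\an$, let $s$ be a global section of $N$, and let $\Omega\subseteq G^\an$ be compact. Then the non-zero values of $\|s\|$ on $(A_0(k)\times\Gamma_1)\cap\Omega$ have a positive lower bound.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{P:uniformization} to $G$, so that $\calE=A_0\times_k\calE_1$. Fix an isomorphism $p^*N\cong q^*H$ and set $\theta:=p^*s$. Choose $\rho$ with $\Omega\subseteq p(W_\rho)$. On the compact set $W_\rho$, the metric coming from $N$ and the metric coming from $\calH$ agree up to bounded factors.

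Since $\Lambda$ is finitely generated, the inverse image of $\Gamma_1$ in $E_1(\KK)$ has finite rank. So does its projection $\Delta\subseteq\calE_1(\OO)$ under (\ref{E:splitting}). Each point of $(A_0(k)\times\Gamma_1)\cap\Omega$ has the form $p(x\,t^\gamma)$ with $x\in A_0(k)\times\Delta$ and $\gamma\in[-\rho,\rho]^r$. It thus suffices to bound from above the finite values of $\ord\theta(x\,t^\gamma)$ for such $x$ and $\gamma$.

Choose a finite affine open cover $\{\calU_i\}$ of $\calE$ that trivializes the pullback of $\calH$. By Proposition~\ref{P:families}, we may assume that $x$ runs through one algebraic family $V(k)\to\calU_i(\OO)$. Using the trivialization, $\theta_m$ is an element of $\OO(\calU_i)\otimes_\OO\KK$; let $f_m$ be its image in $\KK_V$. These elements satisfy the hypothesis of Lemma~\ref{L:cancellation} by (\ref{E:convergence}). That lemma and (\ref{E:Fourier}) give the required bound.
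\end{proof}

To prove Theorem~\ref{T:local}, embed $F$ into $\KK$. The bounded set $\Omega$ lies in a subset of $\overline G^\an$ of the form $\{\dist(\cdot,\overline G\setminus G)\geq\delta\}$ with $\delta>0$, and this is a compact subset of $G^\an$. Apply Proposition~\ref{P:local}, with $A_0=0$, to each of the sections $f_i$ of $\OO(\deg f_i)$ with its standard metric. A point of $G$ outside $X$ is not a zero of every $f_i$, so the theorem follows.

For Corollary~\ref{C:TV}, we need only check that the torsion subgroup of $G(\KK)$ is bounded. If $p(z)$ is torsion, then $\trop(z)$ lies in the real span of $\trop(\Lambda)$. This span is the sum of $\trop(\Lambda)$ and a bounded set. The torsion points thus all lie in one compact set $p(W_\rho)$, on which the distance to $\overline G\setminus G$ has a positive minimum.

\section{Heights on division groups}\label{S:heights}

We return to the abelian variety $A$ over $K=k(C)$.

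\subsection{Adelic line bundles}
A \defi{model} of a line bundle $N$ on $A_{\Kbar}$ consists of a finite extension $K'=k(C')$ of $K$, an irreducible projective variety $\calA'\to C'$ with generic fiber $A_{K'}$, and a $\QQ$-line bundle $\calN$ on $\calA'$ that extends $N$. It defines a height $h_\calN$ on $A(\Kbar)$, normalized relative to $K$ as in \S\ref{SS:integral}. The N\'eron-Tate height $\hh_N$ is the unique sum of a quadratic form and a linear form for which $h_\calN-\hh_N$ is bounded.

Any $g+1$ models have an intersection number, obtained by pulling back to a common $\calA'$ and dividing by $[K':K]$. A \defi{nef adelic line bundle} is a uniform limit of nef models. Heights and intersection numbers extend to these limits by continuity, and to their differences by linearity; see \cite{Zh} and \cite{Gu08}. Intersection numbers of nef adelic line bundles are non-negative. Let $\ff$ be the model of the trivial bundle given by one fiber of $\calA\to C$. It is nef, we have $h_\ff=1$, and intersecting with $\ff$ computes intersection numbers on the generic fiber.

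Fix a symmetric ample line bundle $L$ on $A$. Set $d:=(L^g)$ and $\hh:=\hh_L$. The canonical metrics make $L$ into a nef adelic line bundle $\Lbar$ with height function $\hh$, and $\Lbar^{g+1}=0$. For an effective divisor $X$ on $A_{\Kbar}$, define
\[
\hh(X):=\frac1d\lim_{\calL\to\Lbar}\calL^g\cdot\overline X\geq0,
\]
where $\calL$ runs over nef models converging to $\Lbar$ and $\overline X$ is the Zariski closure of $X$. We will use the geometric Bogomolov conjecture for divisors.

\begin{theorem}[Yamaki]\label{T:Yamaki}
If $\hh(X)=0$, then the divisor $X$ is special.
\end{theorem}

Indeed, each component of $X$ then has height $0$, and so has dense small points by \cite[Corollary~4.4]{Gu07}. It is special by the main theorem of \cite{Ya}; see \cite{CGHX} for subvarieties of any dimension.

For $Q\in A(\Kbar)$, set $\Lbar_Q:=t_{-Q}^*\Lbar$. This is a nef adelic line bundle with height function $P\mapsto\hh(P-Q)$. It satisfies $\Lbar_Q^{g+1}=0$ and $\Lbar_Q^g\cdot\ff=d$. The theorem of the cube respects canonical metrics, so there are adelic line bundles $\overline M$ and $\overline M'$, depending on $Q$, such that
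\begin{equation}\label{E:cube}
\Lbar_{nQ}=\Lbar+n\overline M+n^2\overline M'\qquad\text{for all }n\in\ZZ.
\end{equation}
Here $\overline M'$ is the pullback of $Q^*\Lbar$ from the base, so it has the same intersection numbers as $\hh(Q)\ff$.

\subsection{A uniform variational inequality}
Fix a model $\calN$ over $K$ of a line bundle $N$ on $A$. For $Q\in A(\Kbar)$, define
\[
\Phi_\calN(Q):=\frac1d\,\Lbar_Q^g\cdot\calN.
\]

\begin{lemma}\label{L:variational}
For each $T\geq0$, there are positive constants $c_1$ and $\varepsilon_0$ with the following property. Take any $Q\in A(\Kbar)$ with $\hh(Q)\leq T$ and any rational $0<\varepsilon\leq\varepsilon_0$. Then
\[
|h_\calN(P)-\Phi_\calN(Q)|\leq c_1\varepsilon+\hh(P-Q)/\varepsilon
\]
for all $P\in A(\Kbar)$ outside a proper closed subset, which may depend on $Q$ and $\varepsilon$.
\end{lemma}
\begin{proof}
Since $\calN$ can be replaced by $-\calN$, it suffices to bound $h_\calN(P)$ from below. Write $\calN=\calH_1-\calH_2$ with $\calH_1$ and $\calH_2$ ample.

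We first note that every intersection number formed from $\Lbar_Q$, $\calH_1$, $\calH_2$ and $\ff$ is bounded in terms of $T$. Such a number is non-negative, and it does not decrease when $\Lbar_Q$ is replaced by $\Lbar_Q+\Lbar_{-Q}$. By (\ref{E:cube}), this sum has the same intersection numbers as $2\Lbar+2\hh(Q)\ff$. In particular, there is an integer $b$ such that $|\Phi_\calN(Q)|\leq b-1$ whenever $\hh(Q)\leq T$.

For rational numbers $\sigma\in[-b,b]$ and $0<\varepsilon\leq1$, consider the nef adelic line bundles
\[
X:=\Lbar_Q+\varepsilon(\calH_1+b\,\ff)\quad\text{and}\quad Y:=\varepsilon(\calH_2+(b+\sigma)\ff).
\]
Their difference is $\Lbar_Q+\varepsilon(\calN-\sigma\ff)$. Expanding in powers of $\varepsilon$ and using $\Lbar_Q^{g+1}=0$, we find that
\begin{equation}\label{E:Siu}
X^{g+1}-(g+1)X^g\cdot Y\geq(g+1)\,d\,\varepsilon\,\big(\Phi_\calN(Q)-\sigma-c_2\varepsilon\big)
\end{equation}
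for a constant $c_2>0$ that is independent of $Q$, $\sigma$ and $\varepsilon$. Set $\varepsilon_0:=1/(c_2+1)$. Given $\varepsilon\leq\varepsilon_0$, choose a rational $\sigma$ satisfying
\[
\Phi_\calN(Q)-(c_2+1)\varepsilon\leq\sigma<\Phi_\calN(Q)-c_2\varepsilon.
\]
Then $\sigma$ lies in $[-b,b]$ and the left-hand side of (\ref{E:Siu}) is positive.

Now replace $\Lbar_Q$ by a nef model that is close enough for this number to stay positive and for heights to change by at most $\varepsilon^2$. Then $X$ and $Y$ are nef $\QQ$-line bundles on a projective variety of dimension $g+1$ with $X^{g+1}>(g+1)X^g\cdot Y$. Siu's inequality \cite[Theorem~2.2.15]{Laz} says that $X-Y$ is big, so a multiple of it has a non-zero section. Any $P\in A(\Kbar)$ outside the zero locus of this section has non-negative height with respect to $X-Y$. For such $P$, we have
\[
\hh(P-Q)+\varepsilon^2+\varepsilon h_\calN(P)-\varepsilon\sigma\geq0.
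\]
This is the desired lower bound with $c_1=c_2+2$.
\end{proof}

\begin{lemma}\label{L:Phi}
\begin{enumerate}
\item[(i)] We have $\Phi_\calN(Q)=\hh_N(Q)+\Phi_\calN(0)$ for all $Q\in A(\Kbar)$.
\item[(ii)] If $\calN$ is given by an effective Cartier divisor with generic fiber $D$, then $\Phi_\calN(Q)\geq\hh(t_Q^*D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ be a bound for $|h_\calN-\hh_N|$, and fix $Q$. Torsion points are Zariski dense, so Lemma~\ref{L:variational} with small $\varepsilon$ gives a torsion point $\tau$ such that $|h_\calN(Q+\tau)-\Phi_\calN(Q)|\leq1$. Since $\hh_N(Q+\tau)=\hh_N(Q)$, we deduce that $|\Phi_\calN-\hh_N|\leq b+1$ on all of $A(\Kbar)$. By (\ref{E:cube}), the function $n\mapsto\Phi_\calN(nQ)-\hh_N(nQ)$ is a polynomial. Being bounded, it is constant. Comparing $n=0$ and $n=1$ proves (i).

For (ii), let $\calL$ be a nef model approximating $\Lbar_Q$. On a common model, our Cartier divisor is the sum of $\overline D$ and an effective vertical cycle, so $\calL^g\cdot\calN\geq\calL^g\cdot\overline D$. Now pass to the limit, noting that $t_{-Q}$ carries $D$ to $t_Q^*D$.
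\end{proof}

\begin{proposition}\label{P:asymptotic}
Let $\Gamma\subseteq A(\Kbar)$ be a division group, and fix $T\geq0$ and $\eta>0$. There is a proper closed subset $Z$ of $A_{\Kbar}$ such that $|h_\calN(P)-\Phi_\calN(P)|\leq\eta$ for all $P\in\Gamma$ outside $Z$ with $\hh(P)\leq T$.
\end{proposition}
\begin{proof}
The quotient $\Gamma_\QQ$ of $\Gamma$ by the sum of $A_\const$ and the torsion subgroup is a finite dimensional vector space over $\QQ$. Since $\hh$ vanishes on $A_\const$, the function $\hh^{1/2}$ defines a seminorm on $\Gamma_\QQ\otimes\RR$. The set $\Gamma_T:=\{P\in\Gamma:\hh(P)\leq T\}$ is therefore totally bounded for this seminorm.

The quadratic part of $\hh_N$ is $O(\hh)$ and its linear part is $O(\hh^{1/2})$. By Lemma~\ref{L:Phi}(i), there is thus a constant $c_3$ such that
\[
|\Phi_\calN(P)-\Phi_\calN(Q)|\leq c_3\,\hh(P-Q)^{1/2}\quad\text{for all }P,Q\in\Gamma_T.
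\]
Choose a rational $0<\varepsilon\leq\varepsilon_0$ with $(c_1+1+c_3)\varepsilon\leq\eta$. Then choose finitely many $Q_j\in\Gamma_T$ such that each $P\in\Gamma_T$ satisfies $\hh(P-Q_j)\leq\varepsilon^2$ for some $j$. We can take $Z$ to be the union of the closed sets that Lemma~\ref{L:variational} attaches to the pairs $(Q_j,\varepsilon)$.
\end{proof}

\section{Proof of Theorem~\ref{T:quantitative}}\label{S:quantitative}

\subsection{Reductions}
Enlarging $S$ can only decrease $N_S$, so it suffices to treat the sets $S$ that contain a given finite set. Two choices of $(\calA,\calD)$ agree over a dense open subset of $C$, and their heights differ by a bounded function. The theorem is thus independent of this choice. Replacing $K$ by a finite extension multiplies $N_S$ and $h_\calD$ by its degree, so we are free to do this as well.

We may also assume that $D$ is ample. After extending $K$, there is a quotient $\pi\colon A\to A'$ by an abelian subvariety and an ample effective divisor $D'$ on $A'$ with $D=\pi^*D'$. For large enough $S$, the value $N_S(P)$ for $D$ equals the value $N_S(\pi(P))$ for $D'$, and the two heights differ by a bounded function. Poincar\'e reducibility shows that $\pi(\Gamma)$ is a division group of $A'$. It also shows that the inverse image of a special divisor is special, cf.~\cite[\S2]{dJLS}. So $(A',D',\pi(\Gamma))$ satisfies the hypothesis of the theorem, and its conclusion implies ours.

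Finally, extend $K$ so that $\Gamma_0\subseteq A(K)$ and $\Tr$ is defined over $K$. Then $\Gamma$ is stable under $\Gal(\Kbar/K)$. Since $A_\const$ is divisible, we have $\Gamma=\Gamma_1+A_\const$, where $\Gamma_1$ is the division hull of $\Gamma_0$.

\subsection{The function $N_S$ is a height}

\begin{lemma}\label{L:multiplicity}
For each place $v$ of $K$, there is an integer $b_v\geq1$ such that $i_w(P)\leq b_v\,e(w/v)$ for all $P\in\Gamma$ outside $D$ and all places $w$ over $v$ of a field of definition of $P$. Here $e(w/v)$ is the ramification index.
\end{lemma}
\begin{proof}
Identify the completion of $K$ at $v$ with $k(\!(t)\!)\subseteq\KK$, and extend this to an embedding $\Kbar\subseteq\KK$. The divisor $\calD$ defines a continuous metric on $\OO(D)$ over $A_\KK^\an$. Let $s$ be the canonical section of $\OO(D)$. Then $i_w(P)/e(w/v)=-\log\|s(P')\|$ for a Galois conjugate $P'$ of $P$, and $P'$ is again a point of $\Gamma$ outside $D$. Now pull back $s$ by
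\[
A_0\times_kA_\KK\to A_\KK,\quad(y,x)\mapsto\Tr(y)+x,
\]
and apply Proposition~\ref{P:local} with $\Omega$ the whole space.
\end{proof}

\begin{lemma}\label{L:blowup}
For each finite set $S$, there is a projective model of $A$ over $C$ with an effective Cartier divisor $\calD_S$ whose generic fiber is $D$, such that $h_{\calD_S}(P)=N_S(P)$ for all $P\in\Gamma$ outside $D$.
\end{lemma}
\begin{proof}
Let $\calV$ be the pullback to $\calA$ of the divisor $\sum_{v\in S}b_v\cdot v$. Blow up the scheme $\calD\cap\calV$; this does not change the generic fiber. Let $\calW$ be the exceptional divisor, and let $\calD_S$ be the pullback of $\calD$ minus $\calW$. It is effective because the ideal of $\calW$ contains that of $\calD$.

The multiplicity of $P^*\calW$ at a place $w$ is $0$ if $w$ is not over $S$. If $w$ lies over $v\in S$, then it is $\min\{i_w(P),b_v\,e(w/v)\}$, which equals $i_w(P)$ by Lemma~\ref{L:multiplicity}. So $P^*\calD_S$ is the part of $P^*\calD$ away from $S$.
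\end{proof}

\subsection{End of the proof}
Write $\hh_D$ for the N\'eron-Tate height of $\OO(D)$.

\begin{lemma}\label{L:minimum}
The function $\hh_D$ attains a minimum on $\Gamma$.
\end{lemma}
\begin{proof}
By the bounds used in the proof of Proposition~\ref{P:asymptotic}, $\hh_D$ factors through $\Gamma_\QQ$, where it is a polynomial of degree at most $2$. It is bounded from below since $D$ is ample, so it attains a minimum on $\Gamma_\QQ\otimes\RR$ at each of its critical points, and such points exist.

N\'eron-Tate heights over $K$ take rational values. This follows from N\'eron's description of local heights by intersection numbers on the N\'eron model, see \cite[Chapter~11, \S5]{La}. The critical points are thus the solutions of a system of linear equations with rational coefficients. So one of them lies in $\Gamma_\QQ$.
\end{proof}

Let $Q_0\in\Gamma$ be a point where this minimum is attained. By our hypothesis and Theorem~\ref{T:Yamaki}, the number $c_0:=\hh(t_{Q_0}^*D)$ is positive. For $P\in\Gamma$, define
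\[
\Psi(P):=\hh_D(P)-\hh_D(Q_0)+c_0.
\]
We have $\Psi\geq c_0$, and $\Psi-h_\calD$ is bounded. So there is a constant $c>0$ such that $\Psi\geq2c\max\{1,h_\calD\}$ on $\Gamma\setminus D$. None of this depends on $S$.

Now fix $S$, and let $\calN$ be the line bundle of the divisor $\calD_S$ from Lemma~\ref{L:blowup}. The two parts of Lemma~\ref{L:Phi} give
\[
\Phi_\calN(P)=\hh_D(P)-\hh_D(Q_0)+\Phi_\calN(Q_0)\geq\Psi(P).
\]
By Lemmas~\ref{L:blowup} and \ref{L:Phi}(i), there is a constant $b$ such that $|N_S-\Phi_\calN|\leq b$ on $\Gamma\setminus D$. Since $D$ is ample, we can choose $T$ such that $\Psi(P)\geq2b$ whenever $\hh(P)>T$. Let $Z$ be the union of $D$ and the closed set given by Proposition~\ref{P:asymptotic} for this $T$ and for $\eta=c_0/2$.

Take any $P\in\Gamma$ outside $Z$. If $\hh(P)>T$, then $N_S(P)\geq\Psi(P)-b$. If $\hh(P)\leq T$, then $N_S(P)\geq\Psi(P)-c_0/2$. In both cases,
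\[
N_S(P)\geq\Psi(P)/2\geq c\cdot\max\{1,h_\calD(P)\}.
\]
This proves Theorem~\ref{T:quantitative}.

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

If (b) fails, then Theorem~\ref{T:quantitative} shows that the $S$-integral points of $\Gamma$ lie in a proper closed subset. So (a) implies (b).

Now suppose that $t_Q^*D$ is special with $Q\in\Gamma$. The points $Q+\tau$ outside $D$, with $\tau$ torsion, belong to $\Gamma$ and are Zariski dense. We will show that they are all $S$-integral for one finite set $S$. We may extend $K$ and treat one component $X$ of $t_Q^*D$ at a time. It then suffices to find a dense open $U\subseteq C$ over which no torsion point outside $X$ meets the closure of $X$.

After translating by a torsion point, we have $X=A'+\Tr(X_0\times_kK)$. Consider the homomorphism
\[
\varphi\colon A'\times_kA_0\to A,\quad(x,y)\mapsto x+\Tr(y),
\]
and let $A''$ be its cokernel. Every algebraic subgroup of $A_0\times_k\Kbar$ is defined over $k$. Applying this to the projection of $\ker\varphi$, we see that $\varphi^{-1}(X)=A'\times_kY$ for a closed subset $Y$ of $A_0$. Choose $U$ so that these abelian varieties and homomorphisms extend to abelian schemes over $U$. After shrinking $U$, we may assume that the inverse image of the closure of $X$ is the product of $Y$ with the abelian scheme extending $A'$.

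Let $\tau$ be a torsion point that meets the closure of $X$ over $U$. Its image in $A''$ meets the zero section. Torsion subschemes are \'etale over $U$ because $k$ has characteristic $0$, so this image is $0$. Hence $\tau=\varphi(x,y)$ for torsion points $x$ and $y$. The point $y$ lies in $A_0(k)$ and so equals each of its specializations, one of which lies in $Y$. Therefore, $y\in Y$ and $\tau\in X$. This proves that (b) implies (a).

\end{document}
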